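\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vol}{\operatorname{vol}}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[The spherical Busemann--Petty centroid inequality]{From Ellipsoids to Caps:\\ The Spherical Busemann--Petty Centroid Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, among centrally symmetric convex bodies of given volume in the sphere $\Sp^n$, caps are the only minimizers of the volume of the spherical centroid body. The result holds in every dimension $n\ge2$ and for every volume, and it comes with a quadratic stability estimate. This solves a problem of Besau, Hack, Pivovarov and Schuster \cite{BHPS}, and it strengthens their inequality for the polar centroid body.

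The proof combines a convexity-preserving radial rearrangement with an estimate for the polar moment of inertia of a Euclidean centroid body. Together they reduce the problem to an extremal problem for one real random variable. We also show that the corresponding inequality in hyperbolic space is false in every dimension $n\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

The centroid body is one of the basic constructions of affine convex geometry. If an origin-symmetric convex body $L\subset\R^n$ is cut by all hyperplanes through the origin, the centroids of the resulting halves form the boundary of a convex body $\Gamma L$. Its support function is
\[
h_{\Gamma L}(u)=\frac1{|L|}\int_L|\ip xu|\dd x.
\]
Let $B^n$ be the Euclidean unit ball and $\kappa_n$ its volume. The Busemann--Petty centroid inequality states that
\begin{equation}\label{BP}
\frac{|\Gamma L|}{|L|}\ge\frac{|\Gamma B^n|}{|B^n|},
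\end{equation}
with equality exactly for ellipsoids. It was conjectured by Blaschke in dimension three, and Petty \cite{Petty} derived it from Busemann's random simplex inequality \cite{Busemann}. Lutwak and Zhang \cite{LZ} proved an $L_p$ extension of its polar form. The stronger non-polar $L_p$ inequality is due to Lutwak, Yang and Zhang \cite{LYZ} and to Campi and Gronchi \cite{CG}. Versions for densities and for random sets appear in \cite{PP,CFPP}.

Much less is known about affine isoperimetric inequalities on the sphere. Gao, Hug and Schneider \cite{GHS} proved the spherical Blaschke--Santal\'o inequality, and Lin and Wu \cite{LinWu} obtained a spherical form of Petty's projection inequality. The floating area has been studied in \cite{BHLL,BW}. A Euclidean inequality need not keep its extremizers on the sphere. Dann, Kim and Yaskin \cite{DKY} showed that for $n\ge3$ caps are not extremal in the spherical version of Busemann's intersection inequality, even among symmetric convex bodies.

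Besau, Hack, Pivovarov and Schuster \cite{BHPS} introduced the centroid body on the sphere. Let $n\ge2$, and let $\sigma$ be the volume on $\Sp^n\subset\R^{n+1}$. A convex body in $\Sp^n$ is a closed set $K\ne\Sp^n$ with non-empty interior that generates a convex cone. It is centrally symmetric with center $e$ if it is invariant under $x\mapsto2\ip xee-x$. We choose the sign of $e$ so that $K$ lies in the closed hemisphere around $e$. The centroid of a set $A$ is the unit vector in the direction of $\int_Ax\dd\sigma(x)$. The \emph{spherical centroid body} $\Gamma_sK$ is the convex body bounded by the centroids of the halves
\[
K\cap\{x:\ip xu\ge0\},\qquad u\in\Sp^n\cap e^\perp.
\]

Write $A^*=\{y\in\Sp^n:\ip xy\le0\text{ for all }x\in A\}$ for the polar set. The main inequality of \cite{BHPS} is
\begin{equation}\label{BHPS-polar}
\sigma\bigl((\Gamma_sK)^*\bigr)\le\sigma\bigl((\Gamma_sC_K^\tau)^*\bigr).
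\end{equation}
Here $C_K^\tau$ is the cap centered at $e$ that has the same mass as $K$ for the weighted measure $\mathrm d\tau=|\ip xe|\dd\sigma$. In \cite[Section~5]{BHPS}, the authors ask for the analogue of \eqref{BP} itself, with the volume of $\Gamma_sK$ in place of the volume of its polar. They single this out as the most interesting, and probably the hardest, open problem on spherical centroid bodies. Our main theorem solves it.

\begin{theorem}[Spherical centroid inequality and stability]\label{main}
Let $n\ge2$, and let $K\subset\Sp^n$ be a centrally symmetric convex body. Let $C_K$ be the concentric cap with $\sigma(C_K)=\sigma(K)$. Then
\begin{equation}\label{main-eq}
\sigma(\Gamma_sK)\ge\sigma(\Gamma_sC_K),
\end{equation}
with equality if and only if $K=C_K$. Moreover, there is a constant $a>0$, depending only on $n$ and $\sigma(K)$, such that
\begin{equation}\label{stability}
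\sigma(\Gamma_sK)\ge\bigl(1+a\,\sigma(K\triangle C_K)^2\bigr)\,\sigma(\Gamma_sC_K).
\end{equation}
\end{theorem}

The body $K$ need not lie in an open hemisphere, so lunes are included. Theorem~\ref{main} also implies \eqref{BHPS-polar} with $C_K^\tau$ replaced by the larger cap $C_K$; see Corollary~\ref{polar}.

The difficulty is already visible for small bodies. All ellipsoids give equality in \eqref{BP}, so the truth of \eqref{main-eq} depends on curvature corrections, and these have different signs. In the gnomonic chart, $\sigma$ is the Cauchy measure with density $(1+|x|^2)^{-(n+1)/2}$. Since this density is radially decreasing, the centered ball has the \emph{largest} measure among sets of given Euclidean volume. This helps in an upper bound such as \eqref{BHPS-polar}, but it works against \eqref{main-eq}. In hyperbolic space the corrections change sign, and the inequality fails; see Proposition~\ref{hyperbolic}.

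We therefore need to control how far a centroid body spreads out. For an origin-symmetric convex body $L\subset\R^n$, define its volume radius and its normalized polar moment by
\[
v(L)=\left(\frac{|L|}{\kappa_n}\right)^{1/n},\qquad
Q(L)=\frac{n+2}{n\,|L|\,v(L)^2}\int_L|x|^2\dd x.
\]
The functional $Q$ is invariant under dilations, and $Q(L)\ge1$ with equality only for balls.

\begin{theorem}[Polar moments of centroid bodies]\label{moment}
Let $n\ge2$. Every origin-symmetric convex body $L\subset\R^n$ satisfies
\begin{equation}\label{moment-eq}
Q(\Gamma L)-1\le\frac{(2n-1)(n+2)}{2(n+1)}\,\bigl(Q(L)-1\bigr).
\end{equation}
\end{theorem}

We do not claim that this constant is optimal. It is the value that our one-dimensional estimates can absorb for all volumes up to that of the hemisphere.

To prove Theorem~\ref{main}, we rearrange $K$ along the rays from its center into a Euclidean convex body $\widetilde K$. The gnomonic image of $\Gamma_sK$ is then a dilate of $\Gamma\widetilde K$. Inequality \eqref{BP} bounds the volume of this image from below, and Theorem~\ref{moment} bounds its polar moment from above. These two facts give a lower bound for its Cauchy measure that depends only on the distribution of the radial function of $K$. Two concavity properties and one monotonicity property show that the bound is smallest when the radial function is constant.

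Section~\ref{sec:radial} introduces the rearrangement and proves the estimates in one variable. Section~\ref{sec:moment} proves Theorem~\ref{moment}. Section~\ref{sec:proof} solves the scalar extremal problem and deduces Theorem~\ref{main}. Section~\ref{sec:comparison} compares the result with \eqref{BHPS-polar} and treats hyperbolic space.

\section{Radial rearrangement and its concavity properties}\label{sec:radial}

Identify $e^\perp$ with $\R^n$, and let $\theta$ be uniformly distributed on $\Sp^{n-1}$. If $L\subset\R^n$ has radial function $\rho_L$, polar coordinates give
\[
v(L)^n=\E\rho_L(\theta)^n,\qquad Q(L)=\frac{\E\rho_L(\theta)^{n+2}}{v(L)^{n+2}}.
\]
Put $I_n=\int_0^{\pi/2}\sin^nt\dd t$. Then $\E|\theta_1|=1/(nI_n)$, and $\Gamma B^n=cB^n$ with
\begin{equation}\label{c-def}
c=\frac n{n+1}\,\E|\theta_1|=\frac1{(n+1)I_n}\le\frac{\sqrt n}{n+1}\le\frac12.
\end{equation}
The letter $c$ keeps this meaning throughout.

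A centrally symmetric convex body with center $e$ has the form
\[
K=\{e\cos t+\theta\sin t:\theta\in\Sp^{n-1},\ 0\le t\le\phi(\theta)\},
\]
where $\phi:\Sp^{n-1}\to(0,\pi/2]$ is even. The gnomonic projection $x\mapsto x/\ip xe-e$ maps the part of $K$ in the open hemisphere onto a symmetric closed convex set, possibly unbounded. The gauge $N$ of this set is a seminorm, and $N(\theta)=\cot\phi(\theta)$.

For $0\le t\le\pi/2$, set
\[
S(t)=n\int_0^t\sin^{n-1}s\dd s,\qquad
R(t)=\left((n+1)\int_0^t\sin^ns\dd s\right)^{1/(n+1)}.
\]
Thus $\sigma(K)=\kappa_n\E S(\phi)$. The \textbf{radial rearrangement} of $K$ is the star body $\widetilde K\subset\R^n$ with
\[
\rho_{\widetilde K}(\theta)=R(\phi(\theta)).
\]
It is Ball's body \cite{Ball} of order $n+1$ for the density $(1+|x|^2)^{-(n+2)/2}$ restricted to the gnomonic image of $K$. Convexity of such bodies for heavy-tailed densities was studied by Bobkov \cite{Bobkov}. We give a direct proof in our case.

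The following functions will be used repeatedly:
\begin{equation}\label{F-def}
\begin{aligned}
F(t)&=\frac{R(t)^{n+1}}{\sin^{n+1}t}=(n+1)\int_0^1\frac{s^n\dd s}{\sqrt{1-s^2\sin^2t}},
&\qquad z(t)&=1-F(t)\cos t,\\
F_0(t)&=\frac{S(t)}{\sin^nt}=n\int_0^1\frac{s^{n-1}\dd s}{\sqrt{1-s^2\sin^2t}},
& b(t)&=cF(t)\sin t.
\end{aligned}
\end{equation}
The function $F$ increases from $1$ to $1/c$. Since $\cos t/\sqrt{1-s^2\sin^2t}$ decreases in $t$, the function $z$ increases from $0$ to $1$. Expanding the integral for $F$ gives $z(t)/\sin^2t\to1/(n+3)$ as $t\to0$. Differentiation gives
\begin{equation}\label{derivatives}
R=R'F\sin t,\qquad F'\sin t=(n+1)z,\qquad (F\sin t)'=1+nz.
\end{equation}

\begin{proposition}\label{rearrangement}
The body $\widetilde K$ is origin-symmetric and convex. The gnomonic image of $\Gamma_sK$ is
\begin{equation}\label{Z-def}
Z_K=\frac{\E R(\phi)^n}{\E\sin^n\phi}\,\Gamma\widetilde K.
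\end{equation}
In particular, $Z_K=b(r)B^n$ when $K$ is a cap of radius $r$.
\end{proposition}

\begin{proof}
Define $g$ on $[0,\infty)$ by $g(\cot t)=1/R(t)$. For $p=\cot t$, \eqref{derivatives} gives
\[
g'(p)=\frac{\sin t}{RF}=F^{-\frac{n+2}{n+1}},\qquad
g(p)-pg'(p)=\frac1R\left(1-\frac{\cos t}F\right)\ge0.
\]
Hence $g'$ is positive and increasing in $p$, and $g$ is a supremum of functions $a_0+a_1p$ with $a_0,a_1\ge0$. The gauge of $\widetilde K$ is $|x|\,g(N(x)/|x|)$. It is the supremum of the corresponding seminorms $a_0|x|+a_1N(x)$, so it is convex and even.

By the symmetry of $K$, the gnomonic image of the centroid of $K\cap\{\ip xu\ge0\}$ is $\nabla h(u)$, where
\begin{equation}\label{support}
h(u)=\frac{\int_K|\ip xu|\dd\sigma(x)}{\int_K\ip xe\dd\sigma(x)},\qquad u\in\R^n.
\end{equation}
So $h$ is the support function of $Z_K$; compare \cite[Section~3]{BHPS}. In polar coordinates, the denominator equals $\kappa_n\E\sin^n\phi$, and the numerator equals
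\[
\frac{n\kappa_n}{n+1}\,\E\bigl[R(\phi)^{n+1}|\ip\theta u|\bigr]
=\int_{\widetilde K}|\ip xu|\dd x
=\kappa_n\E R(\phi)^n\cdot h_{\Gamma\widetilde K}(u).
\]
This proves \eqref{Z-def}.
\end{proof}

We next collect four estimates for the functions in \eqref{F-def}.

\begin{lemma}\label{estimates}
For $0<t\le\pi/2$,
\begin{align}
F\cdot(1+n\cos t)&\le n+1,\label{est1}\\
F^2\cdot\bigl(1+(n+1)\cos t\bigr)&\le(n+1)F+1,\label{est2}\\
F-F_0&<\frac{1-\cos t}{2(n+1)}\,F,\label{est3}\\
b^2&\le z.\label{est4}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is a bounded $C^1$ function on $(0,\pi/2]$ with
\begin{equation}\label{supersolution}
\Phi'\sin t\ge(n+1)(1-\Phi\cos t).
\end{equation}
Then $(\Phi\sin^{n+1}t)'\ge(n+1)\sin^nt$, and integration gives $F\le\Phi$.

For $\Phi=(n+1)/(1+n\cos t)$, both sides of \eqref{supersolution} are positive, and their ratio is
\[
\frac{n(1+\cos t)}{1+n\cos t}\ge1.
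\]
This proves \eqref{est1}.

For \eqref{est2}, let $\Phi>1$ be the positive root of $\Phi^2(1+(n+1)\cos t)=(n+1)\Phi+1$. Solving for $\cos t$, we find
\begin{gather*}
1-\cos t=\frac{(\Phi-1)((n+2)\Phi+1)}{(n+1)\Phi^2},\qquad
1+\cos t=\frac{(\Phi+1)(n\Phi+1)}{(n+1)\Phi^2},\\
1-\Phi\cos t=\frac{\Phi^2-1}{(n+1)\Phi},\qquad
\Phi'=\frac{(n+1)\Phi^3\sin t}{(n+1)\Phi+2}.
\end{gather*}
The ratio of the two sides of \eqref{supersolution} is therefore
\[
\frac{((n+2)\Phi+1)(n\Phi+1)}{(n+1)((n+1)\Phi+2)}
=1+\frac{(\Phi-1)(n(n+2)\Phi+2n+1)}{(n+1)((n+1)\Phi+2)}\ge1.
\]
Thus $F\le\Phi$, which gives \eqref{est2}.

For \eqref{est3}, put $f(s)=(1-s^2\sin^2t)^{-1/2}$. Integration by parts yields
\[
F-F_0=\int_0^1s^n(1-s)f'(s)\dd s
=\sin^2t\int_0^1s^nf(s)\,\frac{s(1-s)}{1-s^2\sin^2t}\dd s.
\]
We have the identity
\[
1-s^2\sin^2t-2(1+\cos t)s(1-s)=\bigl(1-(1+\cos t)s\bigr)^2.
\]
So the fraction in the last integral is smaller than $1/(2(1+\cos t))$ for all but one value of $s$. This proves \eqref{est3}.

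For \eqref{est4}, put $U=F\sin t$ and $\chi=z/U^2$. By \eqref{derivatives}, $z'=U-(n+1)z(1-z)/U$. Hence
\[
U\chi'=1-\Theta,\qquad\text{where}\quad\Theta=\chi\cdot\bigl(n+3+(n-1)z\bigr).
\]
Note that $\Theta\to1$ as $t\to0$. Suppose that $\Theta<1$ somewhere, and take a maximal interval on which this holds. Then $\Theta\to1$ at the left endpoint. But $\chi$ and $z$ both increase on the interval, so $\Theta$ increases, a contradiction. Therefore $\chi$ is non-increasing, and $\chi\ge\chi(\pi/2)=c^2$. This is \eqref{est4}.
\end{proof}

At $t=\pi/2$, \eqref{est3} reads $nI_{n-1}>(n+\frac12)I_n$. With Wallis' identity $nI_{n-1}I_n=\pi/2$, it gives
\begin{equation}\label{c-lower}
c^2>\frac{2n+1}{\pi(n+1)^2}.
\end{equation}

The main result of this section concerns the functions
\[
\xi=R^2,\qquad \alpha=\frac{\sin^nt}{R^n},\qquad \beta=\frac S{R^n},\qquad
\omega=\frac R{\sin t}=F^{1/(n+1)}.
\]

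\begin{lemma}[Concavity in the squared radius]\label{concavity}
Both $\alpha$ and $\alpha+\beta$ are concave functions of $\xi$. Moreover, $c^{n/(n+1)}\le\alpha\le1\le\beta$.
\end{lemma}

\begin{proof}
Put $\eta=R\cot t$. Since $R^nR'=\sin^nt$, we have
\begin{equation}\label{densities}
\frac{\mathrm d(\sin^nt)}{\mathrm d(R^n)}=\eta,\qquad
\frac{\mathrm dS}{\mathrm d(R^n)}=\omega.
\end{equation}
Regarding all these quantities as functions of $\xi$, we obtain
\[
\alpha(\xi)=n\int_0^1s^{n-1}\eta(s^2\xi)\dd s,\qquad
\beta(\xi)=n\int_0^1s^{n-1}\omega(s^2\xi)\dd s.
\]
The stated bounds follow from $\alpha=F^{-n/(n+1)}$ and $\omega\ge1$. It remains to show that $\eta$ and $\eta+\omega$ are concave in $\xi$. By \eqref{derivatives},
\[
\frac{\mathrm d\eta}{\mathrm d\xi}=\frac{\cos t-F}{2\omega\sin^2t},\qquad
\frac{\mathrm d\omega}{\mathrm d\xi}=\frac{1-F\cos t}{2\omega\sin^2t}.
\]
With $H=(F-1)/((1-\cos t)\omega)$, these formulas become
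\begin{equation}\label{slopes}
\frac{\mathrm d(\eta+\omega)}{\mathrm d\xi}=-\frac H2,\qquad
\frac{\mathrm d\eta}{\mathrm d\xi}=-\frac H{2(1+\cos t)}-\frac1{2(1+\cos t)\omega}.
\end{equation}
We differentiate in $t$ and use $\omega'/\omega=z/(F\sin t)$. By \eqref{est2},
\[
\frac{H'}H\sin t=\frac{(n+1)z}{F-1}-\frac zF-(1+\cos t)
=\frac{(n+1)F+1-F^2(1+(n+1)\cos t)}{F(F-1)}\ge0.
\]
Also, since $F\ge1$,
\[
\sin t\cdot\bigl(\log((1+\cos t)\omega)\bigr)'=\frac zF-(1-\cos t)\le0.
\]
Hence both derivatives in \eqref{slopes} are non-increasing.
\end{proof}

\section{Polar moments of centroid bodies}\label{sec:moment}

In this section $L\subset\R^n$ is an origin-symmetric convex body, normalized by $v(L)=1$. We write $q=Q(L)$ and $Z=\Gamma L$, and we let $w(Z)=\E h_Z(\theta)$ be half the mean width. Inequality \eqref{BP} and the Cauchy--Schwarz inequality give
\begin{equation}\label{vw}
v(Z)\ge c,\qquad w(Z)=c\,\E\rho_L(\theta)^{n+1}\le c\sqrt q.
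\end{equation}

\subsection{Three upper bounds}
The first bound settles the planar case. It uses the classical method of interior parallels, as in \cite{Polya}.

\begin{lemma}[The planar bound]\label{planar}
If $n=2$, then $Q(Z)\le2q-1$.
\end{lemma}

\begin{proof}
By \eqref{vw}, it suffices to show that $Q(P)\le2w(P)^2/v(P)^2-1$ for every origin-symmetric planar convex body $P$. By approximation, we may take $P$ to be a polygon.

For $s$ smaller than the inradius, let $P_s$ be the inner parallel body at distance $s$, with area $A(s)$ and perimeter $p(s)$. Both functions are continuous and piecewise smooth. We have $A'=-p$ and
\[
p'=-2\sum_j\tan(\vartheta_j/2)\le-2\pi,
\]
where the $\vartheta_j$ are the exterior angles of $P_s$. Thus $p^2-4\pi A$ is non-increasing.

The curve $\partial P_s$ is origin-symmetric, so Wirtinger's inequality gives $\int_{\partial P_s}|x|^2\le p(s)^3/(4\pi^2)$. By the coarea formula,
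\[
\int_P|x|^2\dd x
\le\frac1{4\pi^2}\int\bigl(p(0)^2-4\pi(A(0)-A(s))\bigr)p(s)\dd s
=A(0)\left(\frac{p(0)^2}{4\pi^2}-\frac{A(0)}{2\pi}\right).
\]
Since $p(0)=2\pi w(P)$ and $A(0)=\pi v(P)^2$, the assertion follows.
\end{proof}

The second bound is effective near the ball. It rests on a theorem of Hadwiger \cite{Hadwiger}: on origin-symmetric convex bodies in $\R^n$, the functional
\begin{equation}\label{hadwiger}
P\longmapsto\left(\int_P|x|^2\dd x\right)^{1/(n+2)}
\end{equation}
is concave under Minkowski addition. See also \cite[Theorem~1.5]{LWZ}.

\begin{lemma}[The bound near the ball]\label{near}
We have $Q(Z)\le q^{(n+2)/2}$.
\end{lemma}

\begin{proof}
The functional \eqref{hadwiger} is continuous and rotation invariant. Suitable Minkowski averages of rotations of $Z$ converge to $w(Z)B^n$; see \cite[Section~3.3]{Schneider}. Concavity therefore gives $\E\rho_Z(\theta)^{n+2}\le w(Z)^{n+2}$. Now apply \eqref{vw}.
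\end{proof}

The third bound is linear in $q$. It starts from the familiar comparison of $\Gamma L$ with the ellipsoid of inertia of $L$; see \cite{MP}.

\begin{lemma}[The bound away from the ball]\label{far}
We have
\[
Q(Z)\le\frac3{10c^2}\bigl(q-\Pi_n^{1/n}\bigr),\qquad\text{where}\quad
\Pi_n=\prod_{i=1}^n\left(1-\frac5{(i+1)(i+2)}\right).
\]
\end{lemma}

\begin{proof}
Let $X$ be uniform in $L$. Choose coordinates in which its covariance matrix is diagonal, with entries $\lambda_i/(n+2)$ and $\lambda_1\ge\dots\ge\lambda_n$. Then
\begin{equation}\label{eigenvalues}
\sum_i\lambda_i=nq,\qquad\prod_i\lambda_i\ge1.
\end{equation}
The second relation is the inequality $Q\ge1$, applied to a volume-preserving linear image of $L$ with scalar covariance matrix.

By Brunn's theorem, $\ip Xu$ has an even density that is non-increasing on $[0,\infty)$. Its law is thus a mixture of uniform laws on symmetric intervals, and the Cauchy--Schwarz inequality gives
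\[
h_Z(u)^2=(\E|\ip Xu|)^2\le\tfrac34\,\E\ip Xu^2.
\]
Consequently, a uniform point $Y$ of $Z$ can be written as
\[
Y_i=\left(\frac{3\lambda_i}{4(n+2)}\right)^{1/2}W_i,
\]
where $W$ is uniform in an origin-symmetric convex subset of $B^n$.

For each $j\le n$, the density of $(W_1,\dots,W_j)$ is supported in $B^j$. Again by Brunn's theorem, it is non-increasing along rays. Comparing with the uniform density on each ray, we obtain
\[
\sum_{i\le j}\E W_i^2\le\frac j{j+2}=\sum_{i\le j}x_i,\qquad\text{where}\quad x_i=\frac2{(i+1)(i+2)}.
\]
Summation by parts and $v(Z)\ge c$ now give
\[
Q(Z)\le\frac{n+2}{nc^2}\,\E|Y|^2\le\frac3{4nc^2}\sum_ix_i\lambda_i.
\]
Finally, $x_i<2/5$ for every $i$. So \eqref{eigenvalues} and the arithmetic--geometric mean inequality yield
\[
\sum_ix_i\lambda_i=\frac25\left(nq-\sum_i\Bigl(1-\frac52x_i\Bigr)\lambda_i\right)
\le\frac{2n}5\bigl(q-\Pi_n^{1/n}\bigr).\qedhere
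\]
\end{proof}

\subsection{Proof of Theorem~\ref{moment}}
For $n=2$, the constant in \eqref{moment-eq} equals $2$, and Lemma~\ref{planar} applies. Let $n\ge3$, and put
\[
x=(n+2)(q-1),\quad d_n=\frac{2n-1}{2n+2},\quad
A_n=\frac3{10(n+2)c^2},\quad T_n=(n+2)\bigl(1-\Pi_n^{1/n}\bigr).
\]
We must prove $Q(Z)\le1+d_nx$. Lemmas~\ref{near} and~\ref{far} state that
\begin{equation}\label{two-bounds}
Q(Z)\le\left(1+\frac x{n+2}\right)^{(n+2)/2},\qquad Q(Z)\le A_n(x+T_n).
\end{equation}
The first bound is convex in $x$ and equals $1$ at $x=0$. By \eqref{c-lower}, the slope of the second satisfies
\begin{equation}\label{A-bound}
A_n<\frac{3\pi(n+1)^2}{10(n+2)(2n+1)}<\frac12<d_n.
\end{equation}
It therefore suffices to find one point $x_*>0$ at which both bounds are at most $1+d_nx_*$. The first bound then covers $0\le x\le x_*$, and the second covers $x\ge x_*$.

\medskip\noindent
\textbf{Case 1. $n=3$.}
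Take $x_*=3/2$, so that $1+d_3x_*=31/16=1.9375$. The first bound equals $1.3^{5/2}<1.93$. For the second, $c=3/8$ gives $A_3=32/75$, and $\Pi_3=7/96>(5/12)^3$ gives $T_3<35/12$. Hence $A_3(x_*+T_3)<424/225<1.89$.

\medskip\noindent
\textbf{Case 2. $n\ge4$.}
Take $x_*=2$, so that $1+d_nx_*=3n/(n+1)$. This number increases with $n$, and so does the first bound at $x_*$. The ranges $n=4$, $5\le n\le6$, $7\le n\le10$ and $n\ge11$ are therefore covered, in this order, by
\[
\left(\frac43\right)^3<\frac{12}5,\qquad
\left(\frac54\right)^4<\frac52,\qquad
\left(\frac76\right)^6<\frac{21}8,\qquad
\exp(1)<\frac{11}4.
\]

By \eqref{A-bound}, the second bound is at most $3n/(n+1)$ provided that
\begin{equation}\label{T-goal}
2+T_n\le\frac{10}\pi\left(1-\frac1{(n+1)^2}\right)\left(2-\frac1{n+1}\right).
\end{equation}
The right-hand side increases with $n$. It exceeds $5.5$ at $n=4$ and exceeds $6$ at $n=10$.

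If $-\log\Pi_n\le\ell$, the inequality $1-\exp(-y)\le y/(1+y/2)$ for $y\ge0$ gives
\[
T_n\le\frac{(n+2)\ell}{n+\ell/2}.
\]
Now
\[
\Pi_9=\frac16\cdot\frac7{12}\cdot\frac34\cdot\frac56\cdot\frac{37}{42}\cdot\frac{51}{56}\cdot\frac{67}{72}\cdot\frac{17}{18}\cdot\frac{21}{22}>\frac1{25}.
\]
For $4\le n\le9$ we may thus take $\ell=13/4$, and $T_n\le52/15<3.5$. For $n\ge10$, we use $\sum_{i\ge10}5/((i+1)(i+2))=5/11$ to get
\[
\Pi_n>\frac1{25}\cdot\frac6{11}>\exp(-4).
\]
Here we may take $\ell=4$, and $T_n\le4$. This proves \eqref{T-goal} and the theorem. \qed

\section{A one-dimensional reduction and the proof of Theorem~\ref{main}}\label{sec:proof}

From now on we write
\[
k=n-\frac12,\qquad\gamma=\frac{n+1}{n+2}.
\]
The constant in Theorem~\ref{moment} is $k/\gamma$.

\subsection{The scalar extremal problem}

\begin{lemma}[Monotonicity along caps]\label{monotone}
The function $G=S^{2/n}\cdot(b^{-2}+k)$ satisfies $G'<0$ on $(0,\pi/2]$.
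\end{lemma}

\begin{proof}
We have $S'/S=n/(F_0\sin t)$ and $b'/b=(1+nz)/(F\sin t)$. Hence
\[
\frac{G'}{2G}\sin t=\frac1{F_0}-\frac{1+nz}{F(1+kb^2)}.
\]
Estimate \eqref{est1} gives $z(1+n\cos t)\ge1-\cos t$, that is,
\[
(1-\cos t)(1+nz)\le(n+1)z.
\]
Combining this with \eqref{est3} and \eqref{est4}, we obtain
\[
(1+nz)\frac{F_0}F>1+nz-\frac z2=1+kz\ge1+kb^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{scalar}
Let $\phi$ be a random variable with values in $(0,\pi/2]$, and define $r$ by $S(r)=\E S(\phi)$. Put
\begin{equation}\label{statistics}
V=\E R(\phi)^n,\qquad
b_0=\frac{c\,V^{1+1/n}}{\E\sin^n\phi},\qquad
q=\frac{\E R(\phi)^{n+2}}{V^{1+2/n}}.
\end{equation}
There is a constant $a_1>0$, depending only on $n$ and $r$, such that
\begin{equation}\label{scalar-eq}
b_0^{-2}+k(q-1)\le b(r)^{-2}-a_1\operatorname{Var}S(\phi).
\end{equation}
\end{proposition}

\begin{proof}
Define $t_1\in(0,\pi/2]$ by
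\begin{equation}\label{t1}
R(t_1)^2=\frac{\E R(\phi)^{n+2}}V.
\end{equation}
Let $\xi_1,\alpha_1,\beta_1,\omega_1$ be the values of $\xi,\alpha,\beta,\omega$ at $t_1$, and put $R_*=R(\pi/2)=c^{-1/(n+1)}$.

\medskip\noindent
\textbf{Step 1. Comparison with the angle $t_1$.}
Let a bar denote the mean with respect to the probability weight $R(\phi)^n/V$. Then $\bar\xi=\xi_1$, $\bar\alpha=\E\sin^n\phi/V$ and $\bar\beta=S(r)/V$. The definitions give
\begin{equation}\label{two-forms}
c^2S(r)^{2/n}(b_0^{-2}+kq)=(\bar\alpha^2+kc^2\xi_1)\bar\beta^{2/n},\qquad
c^2G(t_1)=(\alpha_1^2+kc^2\xi_1)\beta_1^{2/n}.
\end{equation}
By Lemma~\ref{concavity} and Jensen's inequality,
\[
\bar\alpha\le\alpha_1,\qquad\bar\beta\le\alpha_1+\beta_1-\bar\alpha.
\]
Consider the function
\[
p(s)=(s^2+kc^2\xi_1)(\alpha_1+\beta_1-s)^{2/n},\qquad\bar\alpha\le s\le\alpha_1.
\]
Put $m=c^{n/(n+1)}$. On this interval, $m\le s\le1$ and $\alpha_1+\beta_1-s\ge1$. Also $c^2\xi_1\le c^2R_*^2=m^2$. The derivative $p'(s)$ has the sign of the left-hand side of
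\[
ns(\alpha_1+\beta_1-s)-s^2-kc^2\xi_1\ge(n-1)m-km^2.
\]
By \eqref{c-def}, $m\le2^{-2/3}<2/3\le(n-1)/k$. Thus $p$ is increasing. The first expression in \eqref{two-forms} is at most $p(\bar\alpha)$, and the second equals $p(\alpha_1)$. We conclude that
\begin{equation}\label{step1}
b_0^{-2}+kq\le S(r)^{-2/n}G(t_1).
\end{equation}

\medskip\noindent
\textbf{Step 2. The angle $t_1$ is at least $r$.}
Regard $S$ as a function of $y=R^n$, let $y_1=R(t_1)^n$, and put
\[
D(y)=\frac{n\omega_1}{2\xi_1}\,y\,(y^{2/n}-\xi_1)-\bigl(S-S(t_1)\bigr).
\]
Then $D(y_1)=0$. By \eqref{densities}, with $\xi=y^{2/n}$,
\[
D'(y)=\xi\left(\frac{\omega_1}{\xi_1}-\frac\omega\xi\right)+\frac{n\omega_1}{2\xi_1}(\xi-\xi_1).
\]
Since $\omega/\xi=1/(R\sin t)$ is decreasing, both terms have the sign of $y-y_1$. Moreover, $\omega_1\ge1$, $\xi_1\le R_*^2$, and $\mathrm d\xi/\mathrm dy\ge(2/n)R_*^{2-n}$. So the second term has absolute value at least $|y-y_1|/R_*^n$. Integrating, and using $\mathrm dS/\mathrm dy=\omega\le R_*$, we get
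\[
D(y)\ge\frac{(y-y_1)^2}{2R_*^n}\ge\frac{(S-S(t_1))^2}{2R_*^{n+2}}.
\]
Now set $y=R(\phi)^n$ and take expectations. The first term of $D$ has mean zero by \eqref{t1}. Therefore
\begin{equation}\label{step2}
S(t_1)-S(r)\ge\frac{\operatorname{Var}S(\phi)}{2R_*^{n+2}}.
\end{equation}

\medskip\noindent
\textbf{Step 3. Conclusion.}
By Lemma~\ref{monotone} and continuity, $-G'$ has a positive lower bound on $[r,\pi/2]$. Also $S'\le n$. Hence \eqref{step2} gives
\[
G(t_1)\le G(r)-a_1S(r)^{2/n}\operatorname{Var}S(\phi)
\]
for some $a_1=a_1(n,r)>0$. Substituting this into \eqref{step1} proves \eqref{scalar-eq}.
\end{proof}

\subsection{A lower bound for the Cauchy measure}
Let $\mu$ be the measure on $\R^n$ with density $(1+|x|^2)^{-(n+1)/2}$. It is the image of $\sigma$ under the gnomonic projection. For $x\ge0$, put
\[
\psi(x)=n\int_0^1s^{n-1}(1+s^2x)^{-(n+1)/2}\dd s.
\]
This function is convex and decreasing, and $\mu(\rho B^n)=\kappa_n\rho^n\psi(\rho^2)$.

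\begin{lemma}\label{cauchy}
Let $Z\subset\R^n$ be an origin-symmetric convex body with $v(Z)\ge b_0$ and $Q(Z)\le J$. Then, for $0<\rho\le b_0$,
\[
\frac{\mu(Z)}{\mu(\rho B^n)}\ge\left(\frac{\rho^{-2}+\gamma}{b_0^{-2}+\gamma J}\right)^{n/2}.
\]
\end{lemma}

\begin{proof}
Shrinking $Z$ by a dilation, we may assume $v(Z)=b_0$. Jensen's inequality for the probability weight $\rho_Z^n/b_0^n$ gives
\begin{equation}\label{jensen}
\mu(Z)=\kappa_n\E\bigl[\rho_Z^n\psi(\rho_Z^2)\bigr]
\ge\kappa_nb_0^n\psi\bigl(b_0^2Q(Z)\bigr)\ge\kappa_nb_0^n\psi(b_0^2J).
\end{equation}

We claim that $(1+\gamma x)^{n/2}\psi(x)$ is non-decreasing. For $x=\tan^2t$ it equals $S(t)(\cot^2t+\gamma)^{n/2}$. Its logarithmic derivative in $t$ is non-negative exactly when
\[
F_0(t)\cos t\le\cos^2t+\gamma\sin^2t=1-\frac{\sin^2t}{n+2}.
\]
This follows by integrating
\[
\frac{\cos t}{\sqrt{1-s^2\sin^2t}}\le\sqrt{1-(1-s^2)\sin^2t}\le1-\frac{1-s^2}2\sin^2t
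\]
against $ns^{n-1}\dd s$ on $[0,1]$. The claim is proved.

Since $J\ge1$, we have $b_0^2J\ge\rho^2$. The claim therefore gives
\[
\psi(b_0^2J)\ge\left(\frac{1+\gamma\rho^2}{1+\gamma b_0^2J}\right)^{n/2}\psi(\rho^2).
\]
Together with \eqref{jensen}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\phi$ be the radial function of $K$, and let $r$ be the radius of $C_K$. Then $S(r)=\E S(\phi)$. Define $V$, $b_0$ and $q$ by \eqref{statistics}, so that $v(\widetilde K)=V^{1/n}$ and $Q(\widetilde K)=q$.

By Proposition~\ref{rearrangement}, $\widetilde K$ is convex and $Z_K$ is the dilate \eqref{Z-def} of its centroid body. Inequality \eqref{BP} and Theorem~\ref{moment} give
\[
v(Z_K)\ge b_0,\qquad Q(Z_K)\le J:=1+\frac k\gamma(q-1).
\]
Put $\Delta=a_1\operatorname{Var}S(\phi)$. Proposition~\ref{scalar} states that
\[
b_0^{-2}+\gamma J\le b(r)^{-2}+\gamma-\Delta.
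\]
In particular $b(r)\le b_0$, because $J\ge1$. Lemma~\ref{cauchy} with $\rho=b(r)$ now yields
\[
\frac{\sigma(\Gamma_sK)}{\sigma(\Gamma_sC_K)}
=\frac{\mu(Z_K)}{\mu(b(r)B^n)}
\ge\left(\frac{b(r)^{-2}+\gamma}{b(r)^{-2}+\gamma-\Delta}\right)^{n/2}
\ge1+\frac\Delta{b(r)^{-2}+\gamma}.
\]
Finally,
\[
\sigma(K\triangle C_K)^2=\kappa_n^2\bigl(\E|S(\phi)-S(r)|\bigr)^2\le\kappa_n^2\operatorname{Var}S(\phi).
\]
This proves \eqref{stability}, and hence \eqref{main-eq}. Equality in \eqref{main-eq} forces $\sigma(K\triangle C_K)=0$. Both sets are convex bodies, so $K=C_K$. \qed

\section{Comparison with the polar inequality and the hyperbolic obstruction}\label{sec:comparison}

We first draw the consequence of \eqref{main-eq} that was anticipated in \cite[Section~5]{BHPS}.

\begin{corollary}[The polar inequality at fixed volume]\label{polar}
Every centrally symmetric convex body $K\subset\Sp^n$ satisfies
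\[
\sigma\bigl((\Gamma_sK)^*\bigr)\le\sigma\bigl((\Gamma_sC_K)^*\bigr)\le\sigma\bigl((\Gamma_sC_K^\tau)^*\bigr).
\]
Both inequalities are strict unless $K$ is a cap.
\end{corollary}

\begin{proof}
Suppose that $K$ is not a cap. By \cite{GHS}, caps maximize the volume of the polar set among spherical convex bodies of given volume. The polar of a cap shrinks strictly as the cap grows. The first inequality thus follows from $\sigma(\Gamma_sK)>\sigma(\Gamma_sC_K)$.

The weight $\ip xe$ strictly decreases with the distance from $e$. Hence $\tau(K)<\tau(C_K)$, and $C_K^\tau$ is strictly smaller than $C_K$. The second inequality follows because $b$ is strictly increasing.
\end{proof}

The same construction makes sense in hyperbolic space $\mathbb H^n$. In the hyperboloid model, the centroid of a set $A$ is the point of $\mathbb H^n$ on the ray through $\int_Ax\dd\vol(x)$. Let $\Gamma_hK$ be the body bounded by the centroids of the halves of a centrally symmetric convex body $K$.

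\begin{proposition}[Failure in negative curvature]\label{hyperbolic}
For every $n\ge2$, there are a centrally symmetric convex body $K\subset\mathbb H^n$ and a geodesic ball $B$ such that
\[
\vol(K)=\vol(B),\qquad\vol(\Gamma_hK)<\vol(\Gamma_hB).
\]
\end{proposition}

\begin{proof}
We use the Klein model, where the volume has density $(1-|x|^2)^{-(n+1)/2}$. As in \eqref{support}, the support function of $\Gamma_hK$ at $u$ is the mean of $|\ip xu|$ over $K$ with the weight $(1-|x|^2)^{-(n+2)/2}$.

Fix $A\in SL(n)$, and let $K=\delta AB^n$ with $\delta\to0$. Let $X$ be uniform in $B^n$, and put $m_A=\E|AX|^2$. Then
\[
\vol(K)=\kappa_n\delta^n\left(1+\frac{n+1}2m_A\delta^2+o(\delta^2)\right).
\]
Moreover, $\Gamma_hK=\delta AZ_\delta$, where, uniformly on the unit sphere,
\[
h_{Z_\delta}(u)=\frac{\E\bigl[|\ip Xu|\bigl(1+\frac{n+2}2\delta^2|AX|^2\bigr)\bigr]}{1+\frac{n+2}2\delta^2m_A}+O(\delta^4).
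\]
Polar coordinates give
\[
\frac{\E[|X|\,|AX|^2]}{\E|X|}-m_A=\frac{2m_A}{n(n+3)}.
\]
Averaging over $u$, we therefore find
\[
w(Z_\delta)=c\left(1+\frac{n+2}{n(n+3)}m_A\delta^2+O(\delta^4)\right).
\]
The first variation of volume at a ball gives $|Z_\delta|=\kappa_nw(Z_\delta)^n+o(\delta^2)$; see \cite[Section~7.5]{Schneider}. The mean of $|x|^2$ over $AZ_\delta$ tends to $c^2m_A$. Combining these expansions, we obtain
\[
\frac{\vol(\Gamma_hK)}{\vol(K)}=c^n\bigl(1-\Lambda_nm_A\delta^2+o(\delta^2)\bigr),\qquad
\Lambda_n=\frac{n+1}2(1-c^2)-\frac{n+2}{n+3}.
\]
By \eqref{c-def}, $\Lambda_n>9/8-1>0$.

The centered ball of the same volume as $K$ has Euclidean radius $\delta(1+o(1))$, and it obeys the same expansion with $A=I$. If $A$ is not orthogonal, then $m_A>m_I$. The assertion follows for all sufficiently small $\delta$.
\end{proof}

\end{document}
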